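# Fundamental groups of locally symmetric varieties via the Schwarz lemma

Claude

*Autonomous unpublished manuscript*

An arithmetic quotient $X=D/\Gamma$ of a bounded symmetric domain is a quasi-projective variety, and one would like to read off from $\Gamma$ the fundamental group of a smooth compact model $\tilde X$. After work on Siegel modular varieties in [K], [HK] and [HS], a general answer was given by Sankaran [S]. Let $\Upsilon$ be generated by the elements of $\Gamma$ that lie in the centre of the unipotent radical of a parabolic subgroup. Then $\pi_1(\tilde X)$ is a quotient of $\Gamma/\Upsilon$, and it is equal to $\Gamma/\Upsilon$ if $\Gamma$ is neat.

The proof in [S] contracts loops in toric charts, moves the homotopies off the singularities, and builds a toroidal partial compactification of $D/\Upsilon$. Kasparian and Sankaran [KS] go on to treat lattices that need not be neat or arithmetic, using that construction and theorems of Armstrong [A] and Kollár [Ko]. For neat groups one can instead read off the loops around the boundary divisors, as in [FK]. All these arguments depend on the local structure of the toroidal compactifications of [SC].

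Here we prove Sankaran's theorem without that theory. We use the realisation of $D$ as the unit ball of a norm and the embedding of $X$ by cusp forms, both of which precede the toroidal construction. In the adjoint representation, $\Upsilon$ is generated by the elements with $(\gamma-1)^3=0$. Such an element is a quotient of two monodromies of explicit punctured discs, which close up by Riemann's removable singularity theorem. Conversely, the Schwarz lemma gives $\|\gamma^n\|\le n^2+4$ for the monodromy of any punctured disc, and for neat $\Gamma$ this forces $(\gamma-1)^3=0$. The last section, which is not needed for Sankaran's theorem, determines $\pi_1(\tilde X)$ for every arithmetic group.

Several of the ideas have earlier sources. The set $W$ in Section 1 comes from the invariant cones of Vinberg [V] and Ol'shanskii [O], and the reduction to lattice points in a cone already occurs in [S]. That our discs close up is a special case of Borel's extension theorem [B]; we prove it directly with pluricanonical forms, in the spirit of [G]. Lemma 2.1 is a case of the monodromy theorem, and combining the Schwarz lemma with Kronecker's theorem is Borel's idea: see [Sch, (4.5), (6.1)], and [SS] for related estimates. None of these results is assumed.

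## 1. Punctured discs and unipotent elements

Let $D$ be a bounded symmetric domain, possibly reducible, and suppose that $G=\operatorname{Aut}(D)^0$ is defined over $\mathbb Q$. We regard $G$ as a group of linear transformations of its Lie algebra $\mathfrak g$. An arithmetic subgroup $\Gamma$ then has finite index in the stabiliser of a lattice in $\mathfrak g_{\mathbb Q}$. It is *neat* if the eigenvalues of each of its elements generate a torsion-free group.

For a parabolic subgroup $P$, let $U_P$ be the centre of its unipotent radical. The stabilisers of boundary components $F$ (including $F=D$) are the parabolic subgroups $P$ that meet each simple factor of $G$ in a maximal parabolic or in the whole factor. One writes $U(F)=U_P$, and calls $F$ *rational* if $P$ is defined over $\mathbb Q$ ([SC], III.3). Let $\Upsilon$ be generated by the groups $U(F)\cap\Gamma$ with $F$ rational.

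Apart from textbook material, we use the following two facts.

**(A)** *The Harish-Chandra realisation* ([W], Part I). Take any point of $D$ as origin $0$, with stabiliser $K$ and Cartan decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak m$. Then $D$ is the open unit ball of a norm $|\cdot|$ on a complex vector space $V$, on which $K$ acts linearly. The space $V$ is open in the compact dual $\check D$, on which $G_{\mathbb C}$ acts holomorphically, and there is a $\zeta\in\mathfrak k$ with $\exp(\tau\zeta)z=e^{i\tau}z$ for $z\in V$ and $\tau\in\mathbb C$. A maximal abelian subspace $\mathfrak a\subset\mathfrak m$ has coordinates $t_i$ such that
$$|\exp(H)\,0|=\max_i\tanh|t_i(H)|\qquad(H\in\mathfrak a).$$
The roots of each simple factor are $\pm2t_i$, $\pm t_i\pm t_j$ and possibly $\pm t_i$, in the coordinates belonging to that factor.

**(B)** *The projective embedding* ([BB], §§5, 8 and Theorem 10.11). For some $k$, there are cusp forms $s_0,\dots,s_m$ of weight $k$ that embed $X=D/\Gamma$ as a dense Zariski-open subset of a projective variety $Y\subset\mathbb P^m$, birational to the Baily–Borel compactification. The $s_j$ are $\Gamma$-invariant holomorphic sections of the $k$-th power $\omega_D^k$ of the canonical bundle, and they are bounded in the $G$-invariant metric.

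Write $\Delta$ for the unit disc and $\mathbb H$ for the upper half-plane. The Schwarz lemma holds for $D$: a holomorphic map $\varphi:\Delta\to D$ with $\varphi(0)=0$ satisfies $|\varphi(w)|\le|w|$ and $|\varphi'(0)|\le1$. To see this, compose $\varphi$ with linear forms of norm one.

Let $\tilde X$ be any compact complex manifold bimeromorphic to $Y$, such as the resolved toroidal compactification in [S]. Choose a dense Zariski-open set $X^\circ\subset X$ that is identified with a Zariski-open subset of $\tilde X$ and avoids the branch locus of $D\to X$. (This locus is algebraic, as one sees by passing to a torsion-free normal subgroup of finite index.) Its preimage $D^\circ\subset D$ is a connected covering of $X^\circ$ with group $\Gamma$.

**Lemma 1.1.** *Let $Z$ be a proper closed analytic subset of a connected complex manifold $M$. Then $\pi_1(M\setminus Z)\to\pi_1(M)$ is onto, and its kernel is normally generated by the boundaries of holomorphic discs that meet $Z$ at most in their centres.*

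*Proof:* This is ordinary general position. A generic loop misses $Z$. A generic null homotopy meets $Z$ transversally, in finitely many smooth points of its divisorial part. Its boundary is then a product of conjugates of small loops around those points, and we can take these loops to bound transverse holomorphic discs. ∎

A holomorphic map $\varphi:\mathbb H\to D$ with $\varphi(\tau+1)=\gamma\varphi(\tau)$, where $\gamma\in\Gamma$, induces a map $f:\Delta\setminus\{0\}\to X$ of the variable $q=e^{2\pi i\tau}$. Call $\gamma$ a *local monodromy* if there is such a $\varphi$ whose image meets $D^\circ$ and for which $f$ extends holomorphically to $\Delta\to Y$.

**Lemma 1.2.** *Sending $\gamma$ to the image of a path in $D^\circ$ from a base point $x$ to $\gamma x$ defines a surjective homomorphism $\psi:\Gamma\to\pi_1(\tilde X)$. Its kernel is generated by the local monodromies.*

*Proof:* We have surjections $\mu:\pi_1(X^\circ)\to\Gamma$ and $\iota:\pi_1(X^\circ)\to\pi_1(\tilde X)$. Call a loop in $X^\circ$ *small* if it bounds a holomorphic disc in $Y$ that lies in $X^\circ$ except perhaps at its centre. A meromorphic map from a disc to a compact space is holomorphic, so we may replace $Y$ by $\tilde X$ in this definition. By Lemma 1.1, therefore, $\ker\iota$ is normally generated by the small loops.

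Since $D$ is simply connected, Lemma 1.1 also shows that $\ker\mu=\pi_1(D^\circ)$ is normally generated by loops with small image in $X^\circ$. Hence $\iota$ factors as $\psi\mu$, and $\ker\psi=\mu(\ker\iota)$ is generated by the monodromies of small loops, with all choices of lift.

These are exactly the local monodromies. A small loop gives a map $\varphi$ on lifting its punctured disc to $\mathbb H$. Conversely, given $\varphi$, the set $f^{-1}(Y\setminus X^\circ)$ is discrete in $\Delta$, so $f$ takes a sufficiently small circle about $0$ to a small loop. ∎

Next we describe the generators of $\Upsilon$ by an equation.

**Lemma 1.3.** *For $\gamma\in\Gamma$ the following are equivalent:*

(a) *$\gamma\in U(F)$ for a rational boundary component $F$;*

(b) *$\gamma\in U_P$ for a parabolic subgroup $P$, rational or not;*

(c) *$(\gamma-1)^3=0$.*

*Proof:* Clearly (a) implies (b). Assume (b) and write $\gamma=\exp u$. Let $\mathfrak p$ be the Lie algebra of $P$ and $\mathfrak n$ its nilradical. Since $[u,\mathfrak n]=0$, invariance of the Killing form gives $[u,\mathfrak g]\subset\mathfrak n^\perp=\mathfrak p$. Also $[u,\mathfrak p]\subset\mathfrak n$. Thus $(\operatorname{ad}u)^3=0$, which is (c).

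Assume (c), with $\gamma\ne1$. Then $u=\log\gamma$ is rational and $(\operatorname{ad}u)^3=0$. The Jacobson–Morozov theorem puts $u$ in a rational $\mathfrak{sl}_2$-triple with $[h,u]=2u$. The irreducible summands of $\mathfrak g$ have dimension at most $3$, so the eigenspaces of $\operatorname{ad}h$ give a rational grading
$$\mathfrak g=\mathfrak g_{-2}\oplus\dots\oplus\mathfrak g_2,\qquad u\in\mathfrak g_2=(\operatorname{ad}u)^2\mathfrak g.\tag{1}$$
The subalgebra $\mathfrak g_0\oplus\mathfrak g_1\oplus\mathfrak g_2$ defines a rational parabolic $P$, and $\gamma\in U_P$.

In a simple factor where $h\neq0$, conjugate $h$ into $\mathfrak a$ so that $t_1\ge\dots\ge t_r\ge0$. Then $2t_1=2$ and each $t_1-t_j$ is an integer, so $h=(1,\dots,1,0,\dots,0)$. Exactly one simple root is non-zero on $h$, so $P$ is maximal in this factor. This proves (a). ∎

Our discs will come from the set
$$W=\{w\in\mathfrak g\mid \exp(\tau w)D\subset D\text{ for all }\tau\in\mathbb H\}.$$

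**Lemma 1.4.** *Suppose $u\in\mathfrak g_{\mathbb Q}$ and $(\operatorname{ad}u)^3=0$, and take a grading (1). Then $C=W\cap\mathfrak g_2$ is a convex cone, and there is a $v\in C$ with $\exp v\in\Gamma$ and $u+v\in C$.*

*Proof:* The set $W$ is stable under $G$, under positive scalars, and under sums of commuting elements. It is closed, because $D$ is the interior of $\bar D$ in $\check D$, so that $gD\subset D$ is equivalent to $g\bar D\subset\bar D$. It contains $\zeta$, which has a non-zero component in every simple factor. The span of $W$ is an ideal, so it is all of $\mathfrak g$.

If $w\in W$, then the component of $w$ in $\mathfrak g_2$ is
$$\lim_{t\to+\infty}e^{-2t}\exp(t\operatorname{ad}h)\,w,$$
which lies in $W$. Hence $C$ spans $\mathfrak g_2$. As $\mathfrak g_2$ is abelian, $C$ is a convex cone, and so it has a rational interior point $v_0$. Take $v=Nv_0$ with $N$ a large and sufficiently divisible integer. Then $\exp v\in\Gamma$, since $v_0$ is rational and nilpotent, and $u+v=N(v_0+u/N)\in C$. ∎

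**Theorem 1.5.** *For every arithmetic group $\Gamma$ and every parabolic subgroup $P$, the map $\psi$ is trivial on $U_P\cap\Gamma$. In particular $\pi_1(\tilde X)$ is a quotient of $\Gamma/\Upsilon$.*

*Proof:* By Lemmas 1.3 and 1.4, any element of $U_P\cap\Gamma$ can be written $\exp(u+v)\exp(v)^{-1}$, with both factors in $\Gamma\cap\exp W$. So it is enough to show that $\gamma=\exp w\in\Gamma$ is a local monodromy whenever $w\in W$.

Fix $z\in D^\circ$, and put $g_\tau=\exp(\tau w)$ and $\varphi(\tau)=g_\tau z$ for $\tau\in\mathbb H$. Then $\varphi(\tau+1)=\gamma\varphi(\tau)$, and $\varphi(\tau)\in D^\circ$ for $\tau$ near $0$. Consider the holomorphic functions
$$a_j(\tau)=(g_\tau^*s_j)(z),$$
with values in the fixed line $\omega^k_{D,z}$. They have period $1$, because $g_{\tau+1}=\gamma g_\tau$ and $\gamma^*s_j=s_j$.

They are also bounded, because the $s_j$ are bounded and a holomorphic self-map of $D$ cannot increase the invariant volume. Indeed, after composing with elements of $G$ we may suppose that the point in question and its image are both $0$. By the Schwarz lemma the derivative there has norm at most $1$, so its determinant has modulus at most $1$.

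Thus each $a_j$ is a holomorphic function of $q$ on the whole of $\Delta$. The Jacobian of $g_\tau$ does not vanish, so $f=(a_0:\dots:a_m)$. Removing the common power of $q$ extends $f$ across $0$. ∎

*Remark.* Since $\gamma U(F)\gamma^{-1}=U(\gamma F)$, one $F$ from each $\Gamma$-orbit suffices to generate $\Upsilon$ as a normal subgroup. One may keep only the minimal $F$, by the inclusion $U(F)\subset U(F')$ for $F'\subset\bar F$ ([SC], III.4). Together with Lemma 1.3, this gives all the descriptions of $\Upsilon$ in Corollaries 1.5 and 1.6 of [S].

## 2. Monodromy for neat groups

Give $\mathfrak g$ the Euclidean structure defined by the Killing form and the Cartan involution, and let $\|\cdot\|$ be the operator norm. Write $g\in G$ as $k\exp(H)k'$ with $k,k'\in K$ and $H\in\mathfrak a$, and put $t=\max|t_i(H)|$. By (A) we have $\|g\|=e^{2t}$ and $|g0|=\tanh t$. Therefore
$$\|g\|=\frac{1+|g0|}{1-|g0|}\le\frac{4}{1-|g0|^2}.\tag{2}$$

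**Lemma 2.1.** *If $\gamma$ is a local monodromy, then its eigenvalues are roots of unity and its Jordan blocks have size at most $3$.*

*Proof:* Choose the origin of $D$ to be $\varphi(i)$. The Schwarz lemma, in the coordinate $(\tau-i)/(\tau+i)$ on $\mathbb H$, gives
$$|\gamma^n0|^2=|\varphi(i+n)|^2\le\frac{n^2}{n^2+4}.$$
By (2),
$$\|\gamma^n\|\le n^2+4\qquad\text{for all }n\ge1.$$
So every eigenvalue of $\gamma$ has modulus at most $1$. Since $\gamma$ is an automorphism of a lattice, Kronecker's theorem shows that the eigenvalues are roots of unity. A Jordan block of size $b$ then makes $\|\gamma^n\|$ grow at least like $n^{b-1}$, so $b\le3$. ∎

**Theorem 2.2.** *If $\Gamma$ is neat, then $\psi$ induces an isomorphism $\Gamma/\Upsilon\cong\pi_1(\tilde X)$.*

*Proof:* By Lemma 2.1 and neatness, every local monodromy satisfies $(\gamma-1)^3=0$, and so lies in $\Upsilon$ by Lemma 1.3. Thus $\ker\psi\subset\Upsilon$ by Lemma 1.2. Theorem 1.5 gives the opposite inclusion. ∎

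## 3. Groups with torsion, and examples

A small change in the discs determines $\ker\psi$ without any neatness assumption. The result should be compared with the descriptions by fixed points in [GHS, §5] and [KS].

**Theorem 3.1.** *For any arithmetic group $\Gamma$, the kernel of $\psi$ is generated by the elements $\gamma$ such that $(\gamma^n-1)^3=0$ for some $n\ge1$.*

*Proof:* Local monodromies have this property, by Lemma 2.1. Conversely, given such a $\gamma$, put $u=\frac1n\log\gamma^n$ and $\sigma=\gamma\exp(-u)$. Then $\sigma u=u$ and $\sigma^n=1$.

Take $v$ as in Lemma 1.4. The element $\sigma$ preserves $\mathfrak g_2=(\operatorname{ad}u)^2\mathfrak g$ and $C$, and it agrees with $\gamma$ on $\mathfrak g_2$. So we may replace $v$ by $\sum_{j=0}^{n-1}\sigma^jv$ and assume that $\sigma v=v$. Since $\psi(\exp v)=1$ by Theorem 1.5, we may replace $\gamma$ by $\gamma\exp v$. We then have $\gamma=\sigma\exp w$, where $w=u+v\in W$ and $\sigma w=w$.

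Having finite order, $\sigma$ fixes a point of $D$, which we take as origin. In suitable linear coordinates $\sigma=\operatorname{diag}(e^{2\pi ib_l/n})$ with integers $b_l\ge0$. Put $\sigma^\tau=\operatorname{diag}(e^{2\pi ib_l\tau/n})$. If $z\in D^\circ$ is close to $0$, then $\sigma^\tau z$ stays in a compact subset of $D$ for $\tau\in\mathbb H$. With $g_\tau=\exp(\tau w)$, the map
$$\varphi(\tau)=g_\tau\sigma^\tau z$$
satisfies $\varphi(\tau+1)=\gamma\varphi(\tau)$, and it tends to $z$ as $\tau\to0$.

Trivialise $\omega_D$ by the linear coordinates. The functions $a_j(\tau)=(g_\tau^*s_j)(\sigma^\tau z)$ are bounded as before. They have period $n$, since $g_n=\gamma^n\in\Gamma$. So $f=(a_0:\dots:a_m)$ has a limit at $q=0$ and extends holomorphically. Hence $\gamma$ is a local monodromy. ∎

*Examples.* i) For $D=\mathbb H$, Theorem 3.1 gives the classical presentation of the fundamental group of the compactified curve: one kills the elliptic and parabolic elements of $\Gamma$.

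ii) In the Siegel case, $\mathfrak g$ is the symmetric square of the standard representation. A unipotent symplectic matrix $M$ therefore satisfies condition (c) of Lemma 1.3 exactly when $(M-I)^2=0$. This holds for transvections, so $\tilde X$ is simply connected whenever $\Gamma$ is generated by transvections, as $\operatorname{Sp}(2g,\mathbb Z)/\{\pm I\}$ is.
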